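# Exceptional points of exponential order in dissipative arrays of interacting atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

Exceptional points (EPs) control symmetry breaking and spectral response in dissipative Rydberg systems. The many-body EPs known to us have orders that grow at most polynomially with the particle number $N$. We prove that the order can grow exponentially, using only Hermitian nearest-neighbour interactions of bounded strength and single-atom dissipation. A uniform parity-time symmetric chain of three-level atoms has an EP of order exactly $2^{N+2}-2N-3$. A five-level chain with density-density interactions reaches $2^{N+3}-4N-7$. In a four-level chain, one dissipative atom is enough, and its spontaneous decay produces a Liouvillian EP of exponential order without parameter tuning or postselection. A variant attains the largest order allowed by its Hilbert space up to a factor linear in $N$. A weak microwave field $\varepsilon$ splits the Hamiltonian EPs of the three- and four-level chains as $\varepsilon^{1/\ell}$, with $\ell$ exponential in $N$.

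## I. Introduction

A non-Hermitian Hamiltonian need not be diagonalizable. At an EP of order $n$, a set of $n$ eigenvalues and their eigenvectors merge, and a perturbation $\varepsilon$ can separate them by as much as $\varepsilon^{1/n}$. The order therefore measures how singular the spectrum is.

Rydberg atoms combine strong interactions with adjustable loss, which makes them well suited to the study of such singularities. Wang, Zhang and Ding have reviewed this field [1]. Its central findings are that interactions create EPs [2], shift them [3,4], and allow the square-root response to be used in microwave detection. These EPs have order two or three. More recently, Jun Zhang et al. reported orders four and six in micro-ensemble arrays [5].

An array of $N$ atoms with $d$ levels has $d^N$ states, so there is room for far higher orders. However, a generic EP of order $n$ requires $2n-2$ real conditions, while a nearest-neighbour chain has only $O(N)$ parameters. We show that exponential order nevertheless occurs, in explicit models that we analyse exactly.

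The paper is arranged as follows. Section II sets out the framework and the earlier work. Section III constructs uniform chains whose entire spectrum coalesces. Section IV obtains Hamiltonian and Liouvillian EPs from a single dissipative atom. Section V derives the microwave response, and Section VI gives a summary.

## II. Non-Hermitian many-body physics

### A. Master equation and the order of an exceptional point

We set $\hbar=1$ and consider

$$\dot\rho=\mathcal L\rho=-i\left(H_{\rm NH}\rho-\rho H_{\rm NH}^\dagger\right)+\sum_\mu L_\mu\rho L_\mu^\dagger,\qquad H_{\rm NH}=H-\frac i2\sum_\mu L_\mu^\dagger L_\mu . \tag{1}$$

Here $H$ is Hermitian and contains one- and two-atom terms, and each $L_\mu$ acts on one atom. Any one-atom matrix $A-iB$, with $A$ Hermitian and $B\ge0$, fits this form. The part $A$ is a drive, and each eigenvector of $B$ decays to a decoupled level. Laser-induced loss of Rydberg states is demonstrated in Refs. [3,4].

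The *order* of an EP is the size of the largest Jordan block at that eigenvalue. We use two standard facts.

- **(F1)** If a matrix element of $(z-A)^{-1}$ has a pole of order $m$ at $z_0$, then $A$ has a Jordan block of size at least $m$ there. The same holds if a matrix element of $e^{tA}$ contains a term $t^{m-1}e^{z_0t}$.
- **(F2)** A tridiagonal matrix with no zero on its subdiagonal has exactly one Jordan block per eigenvalue. Indeed, $z-A$ has rank at least $\dim A-1$ for every $z$.

### B. The status of higher-order exceptional points

Wiersig and Chen determined the EP order of uncoupled composite systems [6], which is at most $(d-1)N+1$ for $N$ atoms. For quadratic fermions, Prosen found the many-body Jordan structure [7], and Xu and Yi obtained a hybrid-Liouvillian EP of order $N+1$ [8]. Ghosh, Sinha and Znojil reached quadratic order in a non-Hermitian Kitaev chain [9]. Luitz and Piazza found an exponential *number* of EPs in interacting systems [10], which is a different question from their order. Cascaded [11] and square-root [12] constructions raise the order by adding modes, and the order stays bounded by the number of modes.

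| System | EP order |
|---|---|
| Rydberg micro-ensemble arrays, 3 and 4 sites [5] | 4 and 6 |
| Independent $d$-level atoms [6] | $(d-1)N+1$ |
| Non-Hermitian Kitaev chain [9] | $\lfloor N^2/4\rfloor+1$ |
| Three-level chain (Sec. III B) | $2^{N+2}-2N-3$ |
| Five-level density-density chain (Sec. III C) | $2^{N+3}-4N-7$ |
| Four-level chain with one dissipative atom (Sec. IV) | at least $2^{N-1}$ |

Our constructions borrow several ideas. Exponentially long sequences of local moves on chains of three-valued variables, and quadratic bounds for binary variables, are known in preference networks and local search [13,14]. The relation between paths and Jordan blocks of nonnegative matrices goes back to Rothblum [15]. Section IV uses a clock Hamiltonian [16] for a counter [17], together with one-way links as in Ref. [11]. The new step is to realize these structures with Hermitian interactions and single-atom dissipation, and to determine the resulting EPs and their response.

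## III. Exceptional points induced by nearest-neighbour interactions

### A. Reversal of a one-way transition by a neighbour

The mechanism is that the matrices $iM$ and $iM^T$, for real $M$, differ by a Hermitian matrix. A Hermitian interaction can therefore reverse the direction of a one-way transition.

Take an atom with $d=q+1$ orthonormal levels. Mark a subset $R$ of them, with projector $P$. Let $M_0$ and $M_1$ be $d\times d$ matrices with nonnegative entries and the following properties.

- **(a)** $M_1-M_0$ is antisymmetric.
- **(b)** For $a=0,1$ there is an ordering $s^a_0,\dots,s^a_q$ of the levels, called *sweep* $a$, such that $\langle s^a_l|M_a|s^a_k\rangle$ vanishes for $l\le k$ and is positive for $l=k+1$.
- **(c)** Each sweep starts at the level where the other ends.
- **(d)** Membership in $R$ changes exactly $p$ times along each sweep.

Let $\kappa$ be the largest eigenvalue of $(M_0+M_0^T)/2$, and define

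$$H_{\rm NH}=\sum_{j=1}^N i\left(M_0^{(j)}-\kappa\right)+\sum_{j=2}^N P^{(j-1)}\,i\,(M_1-M_0)^{(j)} . \tag{2}$$

The first sum contains only single-atom drives and losses. The second is Hermitian by (a).

**Theorem 1.** *The only eigenvalue of Eq. (2) is $-i\kappa N$. It is an EP of order exactly*

$$n=1+q\sum_{k=0}^{N-1}(N-k)\,p^k . \tag{3}$$

*The Liouvillian has an EP of order at least $2n-1$ at $-2\kappa N$.*

*Proof.* In a product state $x=(x_1,\dots,x_N)$, set $a_j=1$ if $j>1$ and $x_{j-1}\in R$, and $a_j=0$ otherwise. Then

$$M:=-iH_{\rm NH}+\kappa N=\sum_j M_{a_j}^{(j)}$$

has nonnegative entries. Call each nonzero entry $x\to y$ a *move*. A move advances one atom along its current sweep.

Let $u_j$ be the number of steps from $x_j$ to the end of sweep $a_j$. Let $v_j$ be the number of membership changes in those steps. Define $B_N=0$, $B_{j-1}=q+pB_j$, and

$$\phi_j=u_j+B_jv_j\in[0,B_{j-1}],\qquad \phi(x)=\sum_j\phi_j . \tag{4}$$

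*Every move lowers $\phi$ by at least one.* A move of atom $j$ affects only $\phi_j$ and $\phi_{j+1}$. It lowers $u_j$ and does not raise $v_j$. If the membership of $x_j$ is unchanged, so is $\phi_{j+1}$. Otherwise $v_j$ drops by at least one, which offsets the rise of at most $B_j$ in $\phi_{j+1}$.

*If $\phi>0$, some move lowers it by exactly one.* Advance the last atom $j$ with $u_j>0$ by one step. If its membership is unchanged, only $u_j$ changes. Otherwise $v_j$ also drops by one. For $j=N$ this has no effect, since $B_N=0$. For $j<N$, atom $j+1$ was at the end of its sweep, and by (c) it is now at the start of the other sweep. Thus $\phi_{j+1}$ rises from $0$ to exactly $B_j$, and the net change is again $-1$.

The longest sequence of moves from $x$ therefore has length $\phi(x)$. Placing atoms $1,2,\dots,N$ in turn at the start of their sweeps gives a state $x_*$ with the maximal value

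$$\phi(x_*)=\sum_{j=1}^NB_{j-1}=\sum_{j=1}^Nq\,(1+p+\dots+p^{N-j})=n-1 .$$

Different sequences cannot cancel, because all entries of $M$ are nonnegative. Hence $M^{n-1}|x_*\rangle\neq0$ and $M^n=0$.

Finally, start from $x_*$. The probability that no atom has been lost at time $t$ is $e^{-2\kappa Nt}\|e^{tM}|x_*\rangle\|^2$. The second factor is a polynomial of degree exactly $2n-2$. This probability is a matrix element of $e^{t\mathcal L}$, so (F1) gives the last statement. ∎

The passage from $n$ to $2n-1$ is the usual relation between Hamiltonian and Liouvillian EPs [18].

### B. A parity-time symmetric spin chain

Take spin-$S$ atoms with levels $m=0,\dots,2S$, ordered by $S^z$, and mark the odd levels. Choose $M_0=\gamma S^+$ and $M_1=\gamma S^-$ with $\gamma>0$. Properties (a)–(d) hold with $p=q=2S$, and $\kappa=\gamma S$. With $\Pi=(-1)^m$ and $\Pi_0=1$, Eq. (2) becomes

$$H_{\rm NH}=\gamma\sum_{j=1}^N\left[i\left(S_j^x-S\right)-\Pi_{j-1}S_j^y\right]. \tag{5}$$

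The loss is diagonal in the eigenbasis of $S^x$, with rates $0,2\gamma,\dots,4S\gamma$. Both complex conjugation and $\prod_j\Pi_j$ reverse the sign of $H_{\rm NH}+i\kappa N$. Their product is a parity-time symmetry.

For three-level atoms, Eq. (3) gives

$$n=2^{N+2}-2N-3 . \tag{6}$$

The orders for $N=2,3,4$ and $10$ are $9$, $23$, $53$ and $4073$. Independent three-level atoms reach at most $5$, $7$, $9$ and $21$. For general $d$, the order exceeds $(d-1)^N$ in a space of dimension $d^N$. For $N=2$ it equals $d^2$, the largest possible value.

### C. Density-density interactions

The interaction can also take the diagonal form of a van der Waals shift. Use five levels $1,2,3,4,r$ with $R=\{r\}$. For any $g,V>0$, set

$$G=g\left(|r\rangle\langle4|+|1\rangle\langle r|\right),\qquad T=|2\rangle\langle1|+|2\rangle\langle4|+|1\rangle\langle3|+|4\rangle\langle3|,$$

$$M_0=G+\tfrac V2\,T,\qquad M_1=G+\tfrac V2\,T^T .$$

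The two sweeps are $(3,4,r,1,2)$ and $(2,4,r,1,3)$. Properties (a)–(d) hold with $q=4$ and $p=2$.

Define $|\alpha\rangle=(|1\rangle+|4\rangle)/\sqrt2$ and $|\beta\rangle=(|2\rangle-|3\rangle)/\sqrt2$. Then

$$i(M_1-M_0)=iV\left(|\alpha\rangle\langle\beta|-|\beta\rangle\langle\alpha|\right).$$

This matrix has eigenvalues $\pm V$ on $|r_\pm\rangle=(|\alpha\rangle\mp i|\beta\rangle)/\sqrt2$ and vanishes on their orthogonal complement. Taking the orthonormal states $r,r_+,r_-$ as the Rydberg levels, the interaction in Eq. (2) is

$$V\sum_{j=2}^N\sigma_{rr}^{j-1}\left(\sigma_{r_+r_+}^{j}-\sigma_{r_-r_-}^{j}\right), \tag{7}$$

where $\sigma_{\alpha\alpha}=|\alpha\rangle\langle\alpha|$. Theorem 1 gives $n=2^{N+3}-4N-7$.

### D. The limit for two-level atoms

For $S=1/2$, Eq. (5) has order $N(N+1)/2+1$. This is the best that the triangular mechanism allows, so it needs three levels to give exponential order. The counting below parallels the binary bounds of Refs. [13,14].

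**Proposition.** *Let $N$ two-level atoms have Hermitian two-body interactions of any range and arbitrary one-atom terms. If $H_{\rm NH}$ is triangular in some ordering of an orthonormal product basis, every EP has order at most $N(N+1)/2+1$.*

*Proof.* Elements that flip two atoms occur in complex-conjugate pairs, so triangularity makes them vanish. The elements that raise and lower atom $j$ are $h_j+g_j$ and $(h_j-g_j)^*$. Here $g_j$ is a constant and $h_j$ is an affine function of the other bits. One of the two elements must vanish, so $h_j=\pm g_j$ in every configuration.

An affine function of two or more bits takes at least three values. Thus $h_j$ depends on at most one other atom, its *controller*. Along any sequence of moves, atom $j$ moves at most once more than its controller, and at most once if it has none.

Suppose that the controllers form a loop, and call an atom *unsettled* if it can move. A move settles that atom and switches the status of the next atom in the loop. The loop fixes the parity of the number of unsettled atoms, and every pattern of that parity occurs. For odd parity, one unsettled site can circulate forever. For even parity and length at least three, two can. Both cases contradict triangularity. The remaining case, an even loop of length two, permits at most one move.

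An atom at distance $k$ from such a loop, or from an atom without a controller, therefore moves at most $k+1$ times. Every sequence has at most $N(N+1)/2$ moves. The resolvent is a finite sum over these sequences, with one simple pole factor per visited state. This bounds its pole orders, and hence the Jordan blocks. ∎

## IV. Exceptional points from a single dissipative atom

### A. A chain with pair-transfer interactions

In Section III every atom is lossy and the interaction is matched to the loss. Neither feature is necessary. Consider atoms $0,\dots,N$ with four levels $0,1,c,r$ and the resonant pair transfers

$$H_c=\sum_{j=0}^{N-1}\Big(J_j|0,c\rangle\langle c,1|+K_j|r,1\rangle\langle c,0|+W_j|r,0\rangle\langle0,r|+{\rm H.c.}\Big)_{j,j+1}. \tag{8}$$

The couplings are arbitrary nonzero real numbers. Atoms $1,\dots,N$ store a binary number $Q$, with the least significant bit first. The level $c$ transports a carry, and $r$ returns a signal to atom $0$.

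For $0\le Q\le2^N-2$, write the bits of $Q$ as $1^k0\,b$, where $b$ is the remaining string. Equation (8) connects the $2k+2$ states

$$c\,1^k0\,b\;\leftrightarrow\;0\,c\,1^{k-1}0\,b\;\leftrightarrow\cdots\leftrightarrow\;0^kc\,0\,b\;\leftrightarrow\;0^kr\,1\,b\;\leftrightarrow\cdots\leftrightarrow\;r\,0^k1\,b . \tag{9}$$

The successive couplings are $J_0,\dots,J_{k-1},K_k,W_{k-1},\dots,W_0$. Only the bonds next to the single $c$ or $r$ can act, and each gives a step shown in Eq. (9). These states therefore span an invariant subspace, which we call *segment* $Q$.

The matrix of a segment depends only on $k$, and $2^{N-1-k}$ segments share each value of $k$. We add an initial segment $0^Nr\leftrightarrow\cdots\leftrightarrow r\,0^N$ and a final segment $c\,1^N\leftrightarrow\cdots\leftrightarrow0^Nc$.

Since $0^k1\,b$ represents $Q+1$, the operator $|c\rangle\langle r|$ on atom $0$ maps the last state of each segment to the first state of the next. It annihilates all their other states.

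### B. Hamiltonian exceptional point

Drive the transition $c\leftrightarrow r$ of atom $0$ with Rabi frequency $\Omega$. Let its state $(|c\rangle-i|r\rangle)/\sqrt2$ be lost at rate $\Gamma$. At $\Omega=\Gamma/2$, which is the single-atom EP condition,

$$H_{\rm NH}=H_c+\Big[\tfrac\Gamma2|c\rangle\langle r|-\tfrac{i\Gamma}4\left(|c\rangle\langle c|+|r\rangle\langle r|\right)\Big]_0 . \tag{10}$$

**Theorem 2.** *For all nonzero couplings, Eq. (10) has EPs of order at least $2^{N-1}$ at $E_\pm=\pm K_0-i\Gamma/4$.*

*Proof.* The span of the segments is invariant. In the ordering above, $H_{\rm NH}$ is tridiagonal on this span, and its subdiagonal has no zeros. Its superdiagonal vanishes between segments. The characteristic polynomial thus factorizes as

$$\chi(z)=\chi_{\rm in}(z)\,\chi_{\rm fin}(z)\prod_{k=0}^{N-1}\chi_k(z)^{2^{N-1-k}}, \tag{11}$$

where each factor belongs to one segment. For $k=0$ we have $\chi_0(z)=(z+i\Gamma/4)^2-K_0^2$. By (F2), each root of $\chi$ has a single Jordan block in this span, of size equal to its multiplicity. ∎

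Given the resonant form of Eq. (8), the only tuned quantity is $\Omega/\Gamma$.

### C. Liouvillian exceptional point without tuning

Now remove the drive and the loss, and let atom $0$ decay spontaneously:

$$H=H_c+D,\qquad L=\sqrt\Gamma\,|c\rangle\langle r|_0 . \tag{12}$$

Here $D$ is any real diagonal operator made of one-atom and nearest-neighbour terms. It describes arbitrary detunings and van der Waals shifts.

**Theorem 3.** *Let $N\ge2$. Fix $D$, $\Gamma>0$ and nonzero values of all couplings other than $K_0$. For all but finitely many $K_0$ with $|K_0|>\Gamma/4$, the Liouvillian has an EP of order at least $2^{N-2}$. If $D$ has only one-atom terms, the order is at least $2^{N-1}$.*

*Proof.* Start from $c\,0^N$. Each jump places the system in the first state of the next segment, so the waiting times between jumps are independent. In segment $Q$ the waiting-time density is

$$f_Q(t)=\Gamma\,\big|\langle{\rm last}|e^{-iH_{\rm NH}t}|{\rm first}\rangle\big|^2 .$$

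The probability of being in the final segment has Laplace transform

$$\frac1s\prod_{Q=0}^{2^N-2}\tilde f_Q(s). \tag{13}$$

This is a matrix element of $(s-\mathcal L)^{-1}$. Each $\tilde f_Q$ is a rational function. It is not identically zero, because the leading Taylor coefficient of the amplitude is proportional to the product of the couplings in Eq. (9).

For odd $Q$, the segment does not contain $K_0$. These factors have finitely many zeros, none of which depends on $K_0$.

For even $Q$, the segment consists of $c\,0\,b$ and $r\,1\,b$. Let $\delta$ be their energy difference, and set

$$\nu=\nu'+i\nu''=\sqrt{K_0^2+(\delta-i\Gamma/2)^2/4}.$$

Then $f_Q(t)=\Gamma K_0^2e^{-\Gamma t/2}|\sin\nu t|^2/|\nu|^2$. Using $2|\sin\nu t|^2=\cosh2\nu''t-\cos2\nu't$, we obtain

$$\tilde f_Q(s)=\frac{2\Gamma K_0^2\,\sigma}{(\sigma^2-4\nu''^2)(\sigma^2+4\nu'^2)},\qquad \sigma=s+\frac\Gamma2 . \tag{14}$$

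For $|K_0|>\Gamma/4$ we have ${\rm Re}\,\nu^2>0$. Hence $\nu'^2=(|\nu^2|+{\rm Re}\,\nu^2)/2$ is positive and increases strictly with $|K_0|$. Equation (14) has a pole at $s_*=-\Gamma/2+2i\nu'$, and it can vanish only at $\sigma=0$.

Only atoms $0$ and $1$ differ between the two states, so $\delta$ depends only on the bit of atom $2$. All $2^{N-2}$ segments with $Q\equiv0\pmod4$ therefore share the pole $s_*$. If $D$ has only one-atom terms, all $2^{N-1}$ even segments share it.

No even factor vanishes at $s_*$. An odd factor can vanish there for only finitely many $K_0$. For every other $K_0$, Eq. (13) has a pole of at least the stated order, and (F1) completes the proof. ∎

This EP belongs to the full trace-preserving dynamics. It persists under disorder in the couplings and under arbitrary local level shifts.

### D. Nearly maximal order with a synthetic dimension

The position of the $c$ or $r$ excitation can be stored in the levels of one Rydberg atom, used as a synthetic dimension [19]. Give this atom the levels $c_0,\dots,c_N,r_0,\dots,r_N$, and couple it to $N$ two-level atoms by

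$$H_c'=\sum_{j=0}^{N-1}\Big(J_j|c_{j+1}\rangle\langle c_j|\,\sigma^-_{j+1}+K_j|r_j\rangle\langle c_j|\,\sigma^+_{j+1}+W_j|r_j\rangle\langle r_{j+1}|\,\sigma_{00}^{j+1}+{\rm H.c.}\Big), \tag{15}$$

where $\sigma^+=|1\rangle\langle0|$. The drive and loss of Eq. (10) act on the pair $c_0,r_0$. The map

$$0^jc\,b\mapsto|c_j\rangle|0^jb\rangle,\qquad 0^jr\,b\mapsto|r_j\rangle|0^jb\rangle$$

takes each step of Eq. (9) to the term of Eq. (15) with the same coupling, and no other term acts on these states. Theorem 2 therefore holds unchanged.

The Hilbert space now has dimension $(2N+2)2^N$, and no Jordan block can be larger than this. The order $2^{N-1}$ is thus optimal up to a factor of $4N+4$.

## V. Microwave response near the exceptional points

A large Jordan block need not respond strongly to a physically available perturbation. We now show that one-atom Hermitian fields do produce roots of exponential degree.

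### A. A field on the last atom

Add $\varepsilon(|c\rangle\langle r|+|r\rangle\langle c|)_N$ to Eq. (10). Among the segment states, this term couples only the first state $0^Nr$ and the last state $0^Nc$. It closes the tridiagonal matrix into a ring.

A determinant term linear in $\varepsilon$ must go once around the ring. One direction gives zero, because it crosses the one-way links backwards. The other gives the product $A\ne0$ of all subdiagonal entries. The characteristic polynomial becomes

$$\chi(z)-\varepsilon A+O(\varepsilon^2). \tag{16}$$

Near $E_\pm$, write $\chi(z)=C(z-E_\pm)^m[1+O(z-E_\pm)]$, where $C\neq0$ and $m\ge2^{N-1}$. Rouché's theorem gives $m$ eigenvalues

$$E=E_\pm+(\varepsilon A/C)^{1/m}\,[1+o(1)], \tag{17}$$

one for each branch of the root. The whole Jordan block takes part in the splitting.

### B. A uniform field on the spin chain

**Theorem 4.** *Add $\varepsilon\sum_jS_j^y$ to Eq. (5), and let $\ell=2(1+q+\dots+q^{N-1})$ with $q=2S$. As $\varepsilon\to0$, the largest eigenvalue displacement is $\mu|\varepsilon|^{1/\ell}[1+o(1)]$ for a constant $\mu>0$. At least $\ell$ eigenvalues have this displacement. For three-level atoms, $\ell=2^{N+1}-2$.*

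*Proof.* We use a diagonal rescaling, as in Lidskii's perturbation theory [20]. In this model $v_j=u_j$, so Eq. (4) reads $\phi=\sum_jw_ju_j$. The weights satisfy $w_j=1+qw_{j+1}$ with $w_{N+1}=0$, and $\ell=2w_1$. The field changes $M$ to

$$M+\frac\varepsilon2\sum_j\left(S_j^--S_j^+\right).$$

A step of atom $j$ against its sweep raises $u_j$ by one and replaces $u_{j+1}$ by $q-u_{j+1}$. It raises $\phi$ by at most $w_j+qw_{j+1}=2w_j-1$. This bound equals $\ell-1$ for $j=1$ and is smaller for $j>1$.

Write $\varepsilon=\eta^\ell$, with $\eta$ possibly complex. Multiply each entry $x\to y$ by $\eta^{\phi(x)-\phi(y)}$, which is a similarity transformation. Every entry then carries at least one power of $\eta$. After division by $\eta$, the matrix converges as $\eta\to0$ to a matrix $M_*$. Its entries are of two kinds:

- moves of $M$ that lower $\phi$ by exactly one;
- entries of $S_1^-/2$ that raise $\phi$ by exactly $\ell-1$.

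Both kinds are positive.

There is a unique state with $\phi=0$, in which every atom is at the end of its sweep. Stepping atom $1$ backwards from it gives $\phi=\ell-1$. By the proof of Theorem 1, a sequence of $\ell-1$ moves of the first kind leads back. Hence ${\rm tr}\,M_*^\ell>0$. The spectral radius $\mu$ of $M_*$ is therefore positive, and it is an eigenvalue by the Perron–Frobenius theorem.

Every entry of $M_*$ lowers $\phi$ by one modulo $\ell$. Conjugation by $e^{2\pi i\phi/\ell}$ thus multiplies $M_*$ by a primitive $\ell$-th root of unity, so all $\mu e^{2\pi ik/\ell}$ are eigenvalues. By continuity, the perturbed energies are $-i\kappa N+i\eta[\lambda+o(1)]$, where $\lambda$ runs over the eigenvalues of $M_*$. ∎

Two three-level atoms already give an $\varepsilon^{1/6}$ splitting, and three give $\varepsilon^{1/14}$.

These are statements about the spectrum. They do not imply a better signal-to-noise ratio, which depends on the noise and the readout [21,22]. The asymptotic laws also require the splitting to remain small, so the window in $\varepsilon$ narrows very rapidly with $N$.

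## VI. Summary

Hermitian nearest-neighbour interactions and single-atom dissipation can produce EPs of exponential order. This goes beyond the orders up to six reported for Rydberg systems, and beyond the linear and quadratic laws of Refs. [6–9]. We obtained the exact order for uniform chains, including one with density-density interactions. We also showed that a single dissipative atom suffices, that the Liouvillian version needs no tuning, and that one-atom microwave fields give splittings with exponentially small exponents.

The models are engineered. They assume state-selective couplings and omit interaction tails and additional decay channels, which will generally split the EPs. We have not identified a level scheme in a specific atomic species, and the two- and three-atom versions of Eq. (5) are the natural first targets. It remains open whether two-level atoms alone can reach exponential order with two-body interactions. By Section III D, such a model could not be triangular in an orthonormal product basis.
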